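\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd,booktabs,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QN}{\mathbb{Q}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\Nx}{\mathsf{X}}
\newcommand{\Ev}{\mathsf{F}}
\newcommand{\Al}{\mathsf{G}}
\newcommand{\Un}{\mathbin{\mathsf{U}}}
\newcommand{\Ud}[1]{\mathbin{\mathsf{U}_{#1}}}
\newcommand{\Rl}{\mathbin{\mathsf{R}}}
\newcommand{\Rb}{\mathbin{\mathsf{R}^{\bullet}}}
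\newcommand{\tk}{\mathit{tick}}
\newcommand{\tsup}{\mathrm{sup}}
\newcommand{\tatt}{\mathrm{att}}
\newcommand{\tfin}{\mathrm{fin}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Vals}{\mathrm{Vals}}
\newcommand{\aG}{\mathcal{G}}
\newcommand{\aB}{\mathcal{B}}

\title{Deciding Discounted LTL Properties Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discounted LTL scores a computation by how soon its eventualities are fulfilled.
Almagor, Boker, and Kupferman, who introduced the logic in 2014, showed how to decide whether some computation scores strictly more than a threshold, and left the non-strict case open.
The difficulty is that a threshold may be approached but never met, or met only by aperiodic computations.
We prove that the non-strict problem is decidable for all computable rational discount functions, both for finite-state systems and for two-player games.
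The optimal value is a computable rational number.
It is decidable whether this value is attained, and whether it is attained with finite memory.
For exponential discounting, the threshold problems are PSPACE-complete for systems and 2EXPTIME-complete for games, as for plain LTL.
In that case, if no finite-state strategy is optimal, then $\Theta(\log(1/\varepsilon))$ memory states are necessary and sufficient for $\varepsilon$-optimality.
The proofs take the exchange of a tolerance for a finite horizon, used by Cano, Henzinger, Kueffner, and Sara\c{c} to monitor discounted sums, and apply it to all tolerances at once.
Finally, we show that implication and equivalence between two formulas are undecidable.
\end{abstract}

\section{Introduction}

Temporal logic is the standard language for specifying reactive systems.
Its Boolean semantics ignores how long a system takes to meet an obligation, and discounting is a classical way to make delays count~\cite{AHM03,ABK14,ABK16}.
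Once computations have scores, one wants to know the best possible score and whether any system achieves it.
Three small specifications show how different the answers can be.

\begin{enumerate}[(i)]
\item \emph{Prompt service:} an arbiter is scored by its longest response time.
The best score is achieved by a finite-state arbiter.
\item \emph{Recurring maintenance:} a server must restart infinitely often and is scored by its longest stretch without a restart.
A perfect score is achievable, but only with unbounded stretches, and so by no finite-state schedule.
\item \emph{Postponed shutdown:} a server must eventually shut down, and later is better.
Scores come arbitrarily close to perfect, but no schedule is perfect.
\end{enumerate}

Approximating the optimum, however finely, does not tell these situations apart.
In this paper we give algorithms that compute the optimum exactly and determine which of the three situations holds, for every specification in discounted LTL.

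\subparagraph{Discounted LTL Thresholds.}
The logic of Almagor, Boker, and Kupferman~\cite{ABK14,ABK16} assigns a value $\sem{\varphi}(w)\in[0,1]$ to each infinite word $w$.
It extends LTL with an until operator weighted by a function $\eta$ that decreases to zero.
Writing $w^i$ for the suffix of $w$ from position $i$,
\begin{equation}\label{eq:until}
\sem{\varphi\Ud{\eta}\psi}(w)\coloneqq
\sup_{i\geq0}\ \min\Bigl\{
\underbrace{\eta(i)\,\sem{\psi}(w^i)}_{\text{goal}},\
\underbrace{\min_{j<i}\eta(j)\,\sem{\varphi}(w^j)}_{\text{waiting}}
\Bigr\}.
\end{equation}
They decide whether some computation of a finite-state system has value $>v$, and leave open the same question for $\geq v$.
Nakagawa and Hasuo~\cite{NH15} compute near-optimal computations.
To our knowledge, the non-strict problem has remained open, and no algorithm was known for the exact optimal value of a system or a game.

\begin{example}[Maintenance and Shutdown]\label{ex:intro}
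Fix $\lambda\in(0,1)$.
The formula $\Ev_\lambda p$ has value $\lambda^n$ if $p$ first holds at position $n$, and value $0$ if $p$ never holds.
Specifications (ii) and (iii) are
\[
\varphi_{\mathrm{m}}\coloneqq \Al\Ev p\wedge\Ev\neg\Ev_\lambda p
\qquad\text{and}\qquad
\varphi_{\mathrm{s}}\coloneqq \Ev p\wedge\neg\Ev_\lambda p.
\]
Both have supremum $1$.
The first has value $1$ exactly when $p$ occurs infinitely often with unbounded gaps.
This set is nonempty and contains no ultimately periodic word, so no B\"uchi automaton recognises it.
The second never has value $1$.
\end{example}

\subparagraph{From Tolerances to Horizons.}
We start from an idea in the monitoring of discounted sums by Cano, Henzinger, Kueffner, and Sara\c{c}~\cite{CHKS26}.
An exact comparison with a threshold can take unboundedly many observations.
With a tolerance $\varepsilon$, a fixed horizon suffices, because the unobserved tail becomes too small to matter.
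A formula with undiscounted operators has no such horizon as a whole, but each of its discounted operators does.
We use this to translate the assertion $\varphi\geq v$ into a single Boolean formula $\alpha$ with a horizon parameter $N$.
There are $\delta_N>0$ and $\varepsilon_N\to0$, independent of $w$, with
\[
\sem{\varphi}(w)>v-\delta_N
\quad\Longrightarrow\quad
w\text{ satisfies $\alpha$ at horizon $N$}
\quad\Longrightarrow\quad
\sem{\varphi}(w)\geq v-\varepsilon_N .
\]
The supremum is therefore at least $v$ when every horizon has a model.
The threshold is met when a single word is a model for every horizon.

\subparagraph{Exact Discounted Synthesis.}
To remove the parameter, we let the opponent of the system mark positions with \emph{ticks}, and we end each horizon at the second tick.
This is the alternating-colour technique of Kupferman, Piterman, and Vardi~\cite{KPV09}, and it decides the question about the supremum.
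Attainment needs a further step, because the witness of an eventuality can move to infinity as $N$ grows.
We give a second translation that allows for such witnesses and uses ticks only for them.
Each question then becomes an ordinary LTL game.

\subparagraph{Contributions.}
We prove the following.
\begin{enumerate}
\item Non-strict threshold satisfiability and synthesis are decidable for discounted LTL, and so is strict model checking.
Formulas may mix arbitrary computable rational discount functions (Theorem~\ref{thm:reduction}).
\item Optimal values of systems and games are rational and computable.
The existence of optimal strategies, and of optimal finite-state strategies, is decidable (Theorem~\ref{thm:value}).
\item Implication and equivalence are undecidable for every fixed discount function (Theorem~\ref{thm:compare}).
\item For exponential discounting with factors in binary, the threshold problems are PSPACE-complete for systems and 2EXPTIME-complete for games (Theorem~\ref{thm:complexity}).
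\item For exponential discounting, either a finite-state strategy is optimal, or $\varepsilon$-optimality takes $\Theta(\log(1/\varepsilon))$ memory states (Theorem~\ref{thm:memory}).
\end{enumerate}
Full proofs are in the appendix.

\section{Discounted LTL Thresholds}\label{sec:thresholds}

\subsection{Discounted LTL Property}

Words are infinite sequences $w=w_0w_1\cdots$ over $\Sigma=2^{AP}$, for a finite set $AP$ of propositions.
A \emph{discount function} is a computable, strictly decreasing map $\eta\colon\NN\to\QN\cap(0,1]$ with limit $0$.
It is \emph{exponential} if $\eta(i)=\lambda^i$ for a rational $\lambda\in(0,1)$, and we then write $\lambda$ in place of $\eta$.

\subparagraph{Syntax.}
For $p\in AP$ and discount functions $\eta$, formulas are given by
\[
\varphi\Coloneqq \true\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\Nx\varphi\mid\varphi\Un\varphi\mid\varphi\Ud{\eta}\varphi .
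\]
We use $\wedge$, $\to$, $\Ev$, and $\Al$ as the usual abbreviations, and put $\Ev_\eta\varphi\coloneqq\true\Ud{\eta}\varphi$.

\subparagraph{Semantics.}
We set $\sem{\true}=1$, and $\sem{p}(w)$ is $1$ if $p\in w_0$ and $0$ otherwise.
Further, $\sem{\neg\varphi}=1-\sem{\varphi}$, $\sem{\varphi\vee\psi}=\max\{\sem{\varphi},\sem{\psi}\}$, and $\sem{\Nx\varphi}(w)=\sem{\varphi}(w^1)$.
The value of $\varphi\Ud{\eta}\psi$ is given by Eq.~\eqref{eq:until}, and that of $\varphi\Un\psi$ by the same expression with all weights equal to $1$.
In both cases we call the expression under the supremum the \emph{$i$-th term}.

\subparagraph{Basic properties.}
A formula can take infinitely many values, but every limit of its values is rational.

\begin{restatable}{lemma}{LemValues}\label{lem:values}
For every formula $\varphi$ there is a compact set $\Vals(\varphi)\subseteq\QN\cap[0,1]$ that contains $\sem{\varphi}(w)$ for all $w$.
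\end{restatable}

\subsection{Threshold Problems}

An \emph{arena} $\aG$ is a finite directed graph without dead ends, with an initial vertex, in which each vertex belongs to Eve or to Adam.
Some vertices carry a letter of $\Sigma$, and every cycle contains such a vertex.
The owner of the current vertex chooses the next one, and the letters along the resulting play form its \emph{trace}.
A \emph{system} is an arena in which Eve owns every vertex.

A strategy maps histories to moves.
It is \emph{finite-state} if a finite transducer implements it.
For a strategy $\sigma$ of Eve, let $\val(\sigma)$ be the infimum of $\sem{\varphi}$ over the traces of plays consistent with $\sigma$.
Let $\val(\aG,\varphi)\coloneqq\sup_\sigma\val(\sigma)$.

\begin{definition}[Threshold problems]
Given $\aG$, $\varphi$, and a rational $v$,
\begin{enumerate}[(i)]
\item the \emph{supremum problem} asks whether $\val(\aG,\varphi)\geq v$;
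\item the \emph{attainment problem} asks whether $\val(\sigma)\geq v$ for some strategy $\sigma$;
\item the \emph{finite-state problem} asks whether $\val(\sigma)\geq v$ for some finite-state strategy $\sigma$.
\end{enumerate}
\end{definition}

Non-strict satisfiability is the attainment problem for a system that generates all words.
Strict model checking asks whether all traces of a system have value $>v$, and is the complement of attainment for $\neg\varphi$ and $1-v$.
Reactive synthesis is the case in which each letter results from an input move by Adam and an output move by Eve.

\subsection{Horizon Construction}

\begin{definition}[Horizon formula]
\emph{Horizon formulas} are built from $\true$, $\false$, $p$, and $\neg p$ with the operators $\wedge$, $\vee$, $\Nx$, $\Un$, $\Rl$, and $\Rb$.
For $N\in\NN\cup\{\infty\}$, the relation $w\models_N\alpha$ is defined as in LTL, with
\begin{align*}
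w\models_N\beta\Rl\gamma &\iff \text{for all $i\in\NN$: } w^i\models_N\gamma\text{ or }w^j\models_N\beta\text{ for some }j<i,\\
w\models_N\beta\Rb\gamma &\iff \text{the same holds for all $i\in\NN$ with $i\leq N$.}
\end{align*}
We write $w\models_{\forall}\alpha$ if $w\models_N\alpha$ for every finite $N$.
\end{definition}

All operators are monotone, so $w\models_N\alpha$ implies $w\models_M\alpha$ whenever $M\leq N\leq\infty$.
In particular $\models_\infty$ implies $\models_\forall$.
The converse fails, as Example~\ref{ex:horizon} will show.

\subparagraph{Assertions.}
An \emph{assertion} $A$ has the form $\chi\geq c$ or $\chi\leq c$, for a formula $\chi$ and a rational $c$.
Its \emph{error} $\err(A,w)$ is $\max\{0,c-\sem{\chi}(w)\}$ in the first case and $\max\{0,\sem{\chi}(w)-c\}$ in the second.
We translate $A$ into a horizon formula $\tr{A}$.

The \emph{trivial} assertions become constants: $\tr{\chi\geq c}$ is $\true$ for $c\leq0$ and $\false$ for $c>1$, and $\tr{\chi\leq c}$ is $\true$ for $c\geq1$ and $\false$ for $c<0$.
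The others follow the table.
\begin{center}
\begin{tabular}{lll}
\toprule
$\chi$ & $\tr{\chi\geq c}$, for $0<c\leq1$ & $\tr{\chi\leq c}$, for $0\leq c<1$\\
\midrule
$\true$ & $\true$ & $\false$\\
$p$ & $p$ & $\neg p$\\
$\neg\varphi$ & $\tr{\varphi\leq1-c}$ & $\tr{\varphi\geq1-c}$\\
$\varphi\vee\psi$ & $\tr{\varphi\geq c}\vee\tr{\psi\geq c}$ & $\tr{\varphi\leq c}\wedge\tr{\psi\leq c}$\\
$\Nx\varphi$ & $\Nx\tr{\varphi\geq c}$ & $\Nx\tr{\varphi\leq c}$\\
$\varphi\Un\psi$ & $\tr{\varphi\geq c}\Un\tr{\psi\geq c}$ & $\tr{\varphi\leq c}\Rl\tr{\psi\leq c}$\\
\bottomrule
\end{tabular}
\end{center}
For a discounted until and a threshold $c>0$, all terms from index $\tau_\eta(c)\coloneqq\min\{i:\eta(i)<c\}$ onward lie below $c$.
For $c=0$ there is no such index, and the parameter takes its place:
\begin{align}
\tr{\varphi\Ud{\eta}\psi\geq c}&\coloneqq\bigvee_{i<\tau_\eta(c)}\Bigl(\Nx^i\tr{\psi\geq \tfrac{c}{\eta(i)}}\wedge\bigwedge_{j<i}\Nx^j\tr{\varphi\geq \tfrac{c}{\eta(j)}}\Bigr) &&(0<c\leq1),\label{eq:geq}\\
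\tr{\varphi\Ud{\eta}\psi\leq c}&\coloneqq\bigwedge_{i<\tau_\eta(c)}\Bigl(\Nx^i\tr{\psi\leq \tfrac{c}{\eta(i)}}\vee\bigvee_{j<i}\Nx^j\tr{\varphi\leq \tfrac{c}{\eta(j)}}\Bigr) &&(0<c<1),\label{eq:leq}\\
\tr{\varphi\Ud{\eta}\psi\leq 0}&\coloneqq\tr{\varphi\leq0}\Rb\tr{\psi\leq0}.\label{eq:zero}
\end{align}
Pushing thresholds through a formula in this way is due to~\cite{ABK14}.
We add rule~\eqref{eq:zero} and the two-sided estimate below.
For the formula under study, let $\eta^+$ and $\eta^-$ be the pointwise maximum and minimum of its discount functions.
If it has none, let both be $2^{-i}$.

\begin{restatable}[Tolerances and horizons]{theorem}{ThmHorizon}\label{thm:horizon}
Let $A$ be an assertion about a formula whose discounted operators are nested to depth at most $d$.
There is $\kappa>0$ such that, for all words $w$ and all $N\in\NN$:
\begin{enumerate}
\item[(1)] if $w\models_N\tr{A}$, then $\err(A,w)\leq\eta^+(N)$;
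\item[(2)] if $\err(A,w)<\kappa\cdot\eta^-(N)^d$, then $w\models_N\tr{A}$.
\end{enumerate}
\end{restatable}

Point~(1) says that cutting off at horizon $N$ costs no more than the weight of the tail, as for the approximate monitors of~\cite{CHKS26}.
Point~(2) says that a violation at horizon $N$ has a definite size.
Both bounds are uniform in $w$, so they pass through the undiscounted operators.
Since $\eta^+(N)\to0$ and $\eta^-(N)>0$, we obtain an exact description.

\begin{corollary}\label{cor:exact}
An assertion $A$ is true of $w$ if and only if $w\models_\forall\tr{A}$.
\end{corollary}

\begin{example}\label{ex:horizon}
Write $\Al^\bullet\gamma$ for $\false\Rb\gamma$.
The formulas of Example~\ref{ex:intro} give
\[
\tr{\varphi_{\mathrm m}\geq1}=\Al\Ev p\wedge\Ev\Al^\bullet\neg p,
\qquad
\tr{\varphi_{\mathrm s}\geq1}=\Ev p\wedge\Al^\bullet\neg p.
\]
Both are satisfiable at every finite horizon, and neither is satisfiable at horizon $\infty$.
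Only the first is satisfiable under $\models_\forall$, and the witness of $\Ev\Al^\bullet\neg p$ must then depend on $N$.
\end{example}

\section{Exact Discounted Synthesis}\label{sec:synthesis}

We now turn a horizon formula into three LTL formulas, one for each threshold problem.

\subparagraph{Setting.}
Let $\tk$ be a fresh proposition.
For $T\subseteq\NN$, the word $w\otimes T$ is $w$ with $\tk$ added at the positions in $T$.
The set $T$ is \emph{$N$-sparse} if distinct ticks are at least $N$ apart.
It is \emph{$B$-dense} if every $B$ consecutive positions contain a tick.
It is \emph{diverging} if it is infinite and the distances between consecutive ticks tend to infinity.
All three properties pass to suffixes.

\subsection{Three Translations}

Each translation leaves constants and literals unchanged, and commutes with every operator that is not listed here:
\begin{align}
(\beta\Rb\gamma)^{\tfin}&\coloneqq\beta^{\tfin}\Rl\gamma^{\tfin},\notag\\
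(\beta\Rb\gamma)^{\tsup}&\coloneqq\Bigl(\beta^{\tsup}\vee\bigl(\tk\wedge\Nx((\beta^{\tsup}\vee\tk)\Rl\gamma^{\tsup})\bigr)\Bigr)\Rl\gamma^{\tsup},\label{eq:tick}\\
(\beta\Rb\gamma)^{\tatt}&\coloneqq\beta^{\tatt}\Rl\gamma^{\tatt},\notag\\
(\beta\Un\gamma)^{\tatt}&\coloneqq
\underbrace{(\beta^{\tatt}\Un\gamma^{\tatt})}_{\text{one witness}}
\ \vee\
\underbrace{(\Al\beta^{\tatt}\wedge\Al\Ev\gamma^{\tsup})}_{\text{escaping witnesses}}.\label{eq:escape}
\end{align}
Thus $\alpha^{\tfin}$ expresses $\models_\infty$, and formula~\eqref{eq:tick} enforces the release up to the second tick.
Rule~\eqref{eq:escape} is the one that captures attainment.
If $\beta\Un\gamma$ holds at every horizon, then either one witness serves all horizons, or the witnesses escape to infinity.
In the second case $\beta$ holds everywhere at all horizons, while $\gamma$ only has to hold again and again at growing horizons.
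Diverging ticks supply such horizons.

\begin{restatable}{lemma}{LemTicks}\label{lem:ticks}
Let $\alpha$ be a horizon formula, $w$ a word, and $T\subseteq\NN$.
\begin{enumerate}
\item[(1)] If $T$ is $N$-sparse and $w\otimes T\models\alpha^{\tsup}$, then $w\models_N\alpha$.
\item[(2)] If $T$ is $B$-dense and $w\models_{2B}\alpha$, then $w\otimes T\models\alpha^{\tsup}$.
\item[(3)] If $T$ is diverging and $w\otimes T\models\alpha^{\tatt}$, then $w\models_\forall\alpha$.
\item[(4)] If $T$ is $B$-dense and $w\models_\forall\alpha$, then $w\otimes T\models\alpha^{\tatt}$.
\item[(5)] If $w$ has at most $n$ distinct suffixes, then $w\models_n\alpha$ if and only if $w\models\alpha^{\tfin}$.
\end{enumerate}
\end{restatable}

No tick set is both dense and diverging, so (3) and (4) do not combine into an equivalence on words.
They do combine at the level of games.

\subsection{Strategy Construction}

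Let $\alpha\coloneqq\tr{\varphi\geq v}$.
Fix an integer $N_0\geq1$ that bounds every $\tau_\eta(c)$ used in building $\alpha$.
A tick set is \emph{admissible} if it is infinite and $N_0$-sparse.
Sparsity is needed only for the complexity bounds in Section~\ref{sec:complexity}.

\begin{definition}[Tick game]
The \emph{tick game} for an LTL formula $\theta$ is played on $\aG$.
Each time a letter is produced, Adam announces whether its position is a tick.
Eve wins a play with trace $w$ and tick set $T$ if $T$ is not admissible or $w\otimes T\models\theta$.
\end{definition}

We use the theorem of B\"uchi and Landweber~\cite{BL69}: in a game on a finite graph with an $\omega$-regular winning condition, one player has a finite-state winning strategy, and the winner and such a strategy are computable.

\begin{restatable}[Exact thresholds]{theorem}{ThmReduction}\label{thm:reduction}
Let $\aG$ be an arena, $\varphi$ a formula, $v$ a rational, and $\alpha=\tr{\varphi\geq v}$.
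\begin{enumerate}
\item[(1)] $\val(\aG,\varphi)\geq v$ if and only if Eve wins the tick game for $\alpha^{\tsup}$.
\item[(2)] Some strategy has value at least $v$ if and only if Eve wins the tick game for $\alpha^{\tatt}$.
In that case, finite memory together with a step counter suffices.
\item[(3)] Some finite-state strategy has value at least $v$ if and only if Eve wins the game on $\aG$ with objective $\alpha^{\tfin}$.
\end{enumerate}
In particular, the three threshold problems are decidable.
\end{restatable}

If Eve wins a tick game, she wins against every choice of ticks, so in $\aG$ she may simulate ticks as sparse as she likes.
If Adam wins, he wins with finite memory, and a finite-state strategy that always ticks infinitely often ticks densely.
Each player thus gets the half of Lemma~\ref{lem:ticks} that they need.

\begin{restatable}[Exact values]{theorem}{ThmValue}\label{thm:value}
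Let $\overline{\aG}$ be $\aG$ with the players exchanged.
Then $\val(\aG,\varphi)$ is rational and equals $1-\val(\overline{\aG},\neg\varphi)$.
Algorithm~\ref{alg:value} computes this value, and decides whether it is attained and whether a finite-state strategy attains it.
\end{restatable}

\begin{algorithm}[h]
\caption{Exact Value and Optimal Strategy}\label{alg:value}
\begin{algorithmic}[1]
\Require Arena $\aG$, formula $\varphi$
\Repeat
\State $v\gets$ the next element in an enumeration of $\QN\cap[0,1]$
\Until{$\val(\aG,\varphi)\geq v$ and $\val(\overline{\aG},\neg\varphi)\geq1-v$}\Comment{Theorem~\ref{thm:reduction}(1)}
\State $\alpha\gets\tr{\varphi\geq v}$
\If{Eve wins $\aG$ with objective $\alpha^{\tfin}$}
\State \Return $v$ and her finite-state strategy
\ElsIf{Eve wins the tick game for $\alpha^{\tatt}$}
\State \Return $v$ and her strategy, run with ticks at the positions $N_0k^2$, $k\in\NN$
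\Else
\State \Return $v$ and ``not attained''
\EndIf
\end{algorithmic}
\end{algorithm}

\subparagraph{Special cases.}
Giving every vertex to Adam computes the worst-case value of a system.
Also, the proof of Theorem~\ref{thm:reduction}(2) decides whether Eve can enforce $\models_\forall\alpha$ for an arbitrary horizon formula $\alpha$.
With $\alpha=\tr{\varphi\geq v}\wedge\tr{\varphi\leq v}$, it decides whether she can force the value to be exactly $v$.

\section{Comparing Discounted Properties}\label{sec:compare}

A formula can be compared exactly with any rational constant.
We show that the constant cannot be replaced by a second formula.

\begin{restatable}{theorem}{ThmCompare}\label{thm:compare}
Fix any discount function $\eta$.
Given formulas $\varphi$ and $\psi$ that use no other discount function, it is undecidable whether $\sem{\varphi}(w)\leq\sem{\psi}(w)$ for all $w$, and it is undecidable whether $\sem{\varphi}=\sem{\psi}$.
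\end{restatable}

One formula measures the largest distance between certain markers, and the other measures the smallest.
A single comparison then forces all these distances to agree, which is enough to encode a two-counter machine.
The encoding follows the idea behind the undecidability of parametric LTL when one parameter serves as both an upper and a lower bound~\cite{AELP01}.
In Section~\ref{sec:thresholds} this cannot happen, since raising $N$ only ever strengthens a formula.

\section{Resource Complexity of Exact Discounted Synthesis}\label{sec:complexity}

In this section all discount functions are exponential.
Different operators may use different factors, and the factors and the threshold are fractions written in binary.

\subparagraph{Time and Space.}
The formula $\tr{\varphi\geq v}$ can have exponentially many distinct subformulas, so a direct call to an LTL solver would cost an extra exponential.
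However, these subformulas fall into linearly many chains under implication, and an automaton only has to record one cut in each chain.
The same economy is used in~\cite{ABK14} for strict thresholds.

\begin{restatable}{lemma}{LemAutomaton}\label{lem:automaton}
Let $s$ be the bit size of $(\varphi,v)$, let $\alpha=\tr{\varphi\geq v}$, and let $\theta\in\{\alpha^{\tsup},\alpha^{\tatt},\alpha^{\tfin}\}$.
We may take $N_0=s8^s$.
There is a nondeterministic B\"uchi automaton that accepts only models of $\theta$, and accepts every model of $\theta$ whose tick set is admissible.
Its states have $O(s^3)$ bits, and its initial states, accepting states, and transitions can be recognised in space polynomial in $s$.
\end{restatable}

\begin{restatable}{theorem}{ThmComplexity}\label{thm:complexity}
For exponential discounting, each of the three threshold problems is PSPACE-complete for systems and 2EXPTIME-complete for arenas.
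\end{restatable}

For systems we avoid solving a game.
It is enough to find an accepting run that can be pumped between every two consecutive ticks, as in~\cite{KPV09}.

\subparagraph{Memory: Sufficiency and Necessity.}
Simulating a tick every $N$ steps takes $O(N)$ states and loses at most $\eta^+(N)$.
Conversely, a suboptimal strategy with $m$ states already fails at a horizon $O(m)$, and Theorem~\ref{thm:horizon}(2) bounds its loss from below.
The two bounds match.

\begin{restatable}[Memory dichotomy]{theorem}{ThmMemory}\label{thm:memory}
Fix $\aG$ and an exponentially discounted formula $\varphi$.
Let $m(\varepsilon)$ be the least number of states of a strategy with value at least $\val(\aG,\varphi)-\varepsilon$.
Either some finite-state strategy is optimal, or $m(\varepsilon)=\Theta(\log(1/\varepsilon))$ as $\varepsilon\to0$.
\end{restatable}

Theorem~\ref{thm:complexity} concerns a given threshold.
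We prove no bound on the running time of the search in Algorithm~\ref{alg:value}.

\section{Related Work}

Discounting in specification logics goes back to de Alfaro, Henzinger, and Majumdar~\cite{AHM03}.
The closest work to ours is that of Almagor, Boker, and Kupferman~\cite{ABK14,ABK16}.
They decide strict satisfiability and non-strict model checking, in PSPACE for exponential discounting, and show that adding an averaging operator leads to undecidability.
Their automata are exact on ultimately periodic words, and Theorem~\ref{thm:reduction}(3) rests on the same observation.
Parts (1) and (2) treat thresholds that no such word need meet.
Later work studies near-optimal schedulers~\cite{NH15}, policies for Markov decision processes~\cite{ABJPST23}, and strategy logic~\cite{MMP23}.

Parametric LTL~\cite{AELP01} and Prompt-LTL~\cite{KPV09} bound waiting times by a parameter, and games for the former are solved in~\cite{Zim13}.
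The negation of a horizon formula is essentially a prompt formula.
Once Theorem~\ref{thm:horizon} is available, our treatment of the supremum problem therefore follows~\cite{KPV09}.
Attainment has the opposite order of quantifiers, and leads to unboundedness conditions like those studied by Boja\'nczyk and Colcombet~\cite{BC06}.
Rule~\eqref{eq:escape} handles them within LTL.
Splitting an until according to whether its goal recurs is familiar from translations of LTL into automata~\cite{EKS20}; here the two cases are read at different horizons.

For discounted sums, exact questions appear to be much harder.
The target discounted-sum problem~\cite{BHO15} is still open~\cite{BGRRV26}.
Positive results typically allow some slack, such as non-singleton target intervals in games~\cite{HR14} or a tolerance in monitoring~\cite{CHKS26}.
We use the tolerance-for-horizon principle of the latter, though none of its theorems as a black box.
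It yields exact answers for discounted LTL because the operators take minima and maxima instead of sums, so that one finite formula serves all tolerances.

\appendix

\section{Discounted LTL Thresholds}

\LemValues*
\begin{proof}
Put $\Vals(\true)=\Vals(p)=\{0,1\}$, $\Vals(\neg\varphi)=1-\Vals(\varphi)$, and $\Vals(\Nx\varphi)=\Vals(\varphi)$.
With $K=\Vals(\varphi)\cup\Vals(\psi)$, put
\[
\Vals(\varphi\vee\psi)=\Vals(\varphi\Un\psi)=K,
\qquad
\Vals(\varphi\Ud{\eta}\psi)=\{0\}\cup\bigcup_{i\geq0}\eta(i)K .
\]
By induction these sets consist of rationals in $[0,1]$, and all but the last are clearly compact.
A sequence in the last set either has infinitely many members in one compact set $\eta(i)K$, or tends to $0$.
Hence that set is compact too.
Each term of an until is a minimum of finitely many members of the corresponding set, and a compact set contains the supremum of each of its nonempty subsets.
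\end{proof}

\ThmHorizon*
\begin{proof}
We keep $\eta^+$ and $\eta^-$ fixed and use induction on the subformula $\chi$ in $A$, for all thresholds and both directions at once.

\medskip\noindent\textbf{(1)}
Let $\varepsilon=\eta^+(N)$ and assume $w\models_N\tr{A}$.
For trivial assertions and for $\chi\in\{\true,p\}$, the error is $0$.
The rules for $\neg$ and $\Nx$ preserve the error.
For $\vee$, the error is the minimum of the two errors in direction $\geq$, and their maximum in direction $\leq$.
These cases follow from the induction hypothesis, and the untils remain.
\begin{itemize}
\item \emph{$\varphi\Un\psi\geq c$.}
There is $i$ with $\sem{\psi}(w^i)\geq c-\varepsilon$ and $\sem{\varphi}(w^j)\geq c-\varepsilon$ for all $j<i$.
So the $i$-th term is at least $c-\varepsilon$.
\item \emph{$\varphi\Un\psi\leq c$.}
For each $i$, either $\sem{\psi}(w^i)\leq c+\varepsilon$, or $\sem{\varphi}(w^j)\leq c+\varepsilon$ for some $j<i$.
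So every term is at most $c+\varepsilon$.
\item \emph{Rule~\eqref{eq:geq}.}
Suppose the $i$-th disjunct holds.
Each entry of the $i$-th term is at least $\eta(j)(c/\eta(j)-\varepsilon)\geq c-\varepsilon$, for the corresponding $j\leq i$.
\item \emph{Rule~\eqref{eq:leq}.}
For $i<\tau_\eta(c)$, some entry of the $i$-th term is at most $\eta(j)(c/\eta(j)+\varepsilon)\leq c+\varepsilon$.
For $i\geq\tau_\eta(c)$, the $i$-th term is at most $\eta(i)<c$.
\item \emph{Rule~\eqref{eq:zero}.}
For $i\leq N$, some entry of the $i$-th term is at most $\varepsilon$.
For $i>N$, the $i$-th term is at most $\eta(i)\leq\varepsilon$.
\end{itemize}

\noindent\textbf{(2)}
If $A$ is trivial or $\chi\in\{\true,p\}$, then the error on words that violate $\tr{A}$ is at least a positive constant, namely one of $c-1$, $-c$, $c$, and $1-c$.
Take that constant as $\kappa$, or take $\kappa=1$ if $\tr{A}=\true$.

Otherwise, let $\kappa'$ be the minimum of $1$ and the constants of the finitely many assertions on the right-hand side of the rule for $A$.
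In each case we choose $\kappa$, write $\delta=\kappa\cdot\eta^-(N)^d\leq\kappa$, and assume $\err(A,w)<\delta$.
For $\neg$, $\vee$, and $\Nx$, the choice $\kappa=\kappa'$ works by the description of the errors in~(1).
\begin{itemize}
\item \emph{$\varphi\Un\psi\geq c$.}
Take $\kappa=\kappa'$.
Some term exceeds $c-\delta$, so each of its entries has error below $\delta$.
By induction, its index is a witness for $\tr{\varphi\geq c}\Un\tr{\psi\geq c}$.
\item \emph{$\varphi\Un\psi\leq c$.}
Take $\kappa=\kappa'$.
Every term is below $c+\delta$, so it has an entry with error below $\delta$.
By induction, the release holds.
\item \emph{Rule~\eqref{eq:geq}.}
Let $\tau=\tau_\eta(c)$ and $\kappa=\min\{c-\eta(\tau),\,c\kappa'\}$.
Some $i$-th term exceeds $c-\delta\geq\eta(\tau)$.
This term is at most $\eta(i)$, so $i<\tau$ and $\eta(j)\geq c$ for all $j\leq i$.
Hence
\[
\sem{\psi}(w^i)>\frac{c}{\eta(i)}-\frac{\delta}{c},
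\qquad
\sem{\varphi}(w^j)>\frac{c}{\eta(j)}-\frac{\delta}{c}\quad(j<i).
\]
Since $\delta/c\leq\kappa'\eta^-(N)^d$, the $i$-th disjunct holds by induction.
\item \emph{Rule~\eqref{eq:leq}.}
Take $\kappa=c\kappa'$.
For $i<\tau_\eta(c)$, some entry of the $i$-th term is below $c+\delta$.
Its weight is at least $c$, so the corresponding assertion has error below $\delta/c$.
By induction, the $i$-th conjunct holds.
\item \emph{Rule~\eqref{eq:zero}.}
Take $\kappa=\kappa'$.
For $i\leq N$, some entry of the $i$-th term is below $\delta$.
Its weight is at least $\eta^-(N)$, so the corresponding assertion has error below $\kappa'\eta^-(N)^{d-1}$.
Both $\varphi$ and $\psi$ have depth at most $d-1$, so the bounded release holds by induction.\qedhere
\end{itemize}
\end{proof}

\section{Exact Discounted Synthesis}

\LemTicks*
\begin{proof}
We first check the meaning of formula~\eqref{eq:tick}.
Write $b=\beta^{\tsup}$ and $g=\gamma^{\tsup}$.
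Call $i$ a \emph{failure} if $g$ is false at $i$ and $b$ is false at all $j<i$.
We claim:
\begin{quote}
$(\ast)$ Formula~\eqref{eq:tick} is false if and only if there is a failure $i$ such that at most one of the positions $0,\dots,i-1$ is a tick.
\end{quote}
The negation of~\eqref{eq:tick} is
\[
\Bigl(\neg b\wedge\bigl(\tk\to\Nx((\neg b\wedge\neg\tk)\Un\neg g)\bigr)\Bigr)\Un\neg g .
\]
A failure with at most one earlier tick is a witness for the outer until, and also for the inner until after that tick.
Conversely, a witness $i$ of the outer until is a failure.
If some tick precedes $i$, then the inner until after the first tick provides a failure with exactly one earlier tick.
This proves $(\ast)$.

We prove each statement by induction on $\alpha$, for all suffixes at once.

\medskip\noindent\textbf{(1) and (2)}
By monotonicity, only $\Rb$ needs an argument.
If $T$ is $N$-sparse, every $i\leq N$ has at most one earlier tick, and $(\ast)$ gives~(1).
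If $T$ is $B$-dense, every $i$ with at most one earlier tick satisfies $i<2B$, and $(\ast)$ gives~(2).

\medskip\noindent\textbf{(3)}
Fix $N$.
Since a release implies the bounded release, every case follows directly from the induction hypothesis, except for the second disjunct of~\eqref{eq:escape}.
Suppose then that $w\otimes T\models\Al\beta^{\tatt}\wedge\Al\Ev\gamma^{\tsup}$.
As $T$ is diverging, there is a position $i$ at which $\gamma^{\tsup}$ holds and from which on $T$ is $N$-sparse.
By~(1), $w^i\models_N\gamma$.
By induction, $w^j\models_N\beta$ for all $j$.
Hence $w\models_N\beta\Un\gamma$.

\medskip\noindent\textbf{(4)}
A formula that holds at infinitely many finite horizons holds at all of them.
Literals, constants, $\wedge$, and $\Nx$ are immediate.
For $\vee$, one of the disjuncts holds at infinitely many horizons.

For $\beta\Rl\gamma$ and $\beta\Rb\gamma$, fix $i$.
At each horizon $N\geq i$, one of the $i+1$ alternatives ``$\gamma$ at $i$'' and ``$\beta$ at $j$'', for $j<i$, holds.
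One of them holds at infinitely many horizons, hence at all.
By induction, $\beta^{\tatt}\Rl\gamma^{\tatt}$ holds.

For $\beta\Un\gamma$, choose a witness $i_N$ for each horizon $N$.
If one position is chosen infinitely often, it is a witness at all horizons, and $\beta^{\tatt}\Un\gamma^{\tatt}$ holds by induction.
Otherwise $i_N\to\infty$.
Each position $j$ then satisfies $j<i_N$ for all large $N$, so $w^j\models_\forall\beta$, and $\Al\beta^{\tatt}$ holds by induction.
For $N\geq2B$ we have $w^{i_N}\models_{2B}\gamma$, so $\gamma^{\tsup}$ holds at $i_N$ by~(2).
Hence $\Al\Ev\gamma^{\tsup}$ holds.

\medskip\noindent\textbf{(5)}
Again only $\Rb$ needs an argument.
Every suffix of $w$ is among $w^0,\dots,w^{n-1}$.
If a release is violated at a position $i$, it is also violated at the least $i'$ with $w^{i'}=w^i$, and $i'<n$.
So the release and its restriction to positions $i\leq n$ agree.
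\end{proof}

\subparagraph{Dense ticks.}
The next lemma is the only use of finite memory on Adam's side.

\begin{lemma}\label{lem:dense}
If Adam wins a tick game, he has a winning strategy and a bound $B$ such that the tick set of every consistent play is $B$-dense.
\end{lemma}
\begin{proof}
Take a finite-state winning strategy~\cite{BL69}, and let $B$ exceed the number of pairs of a vertex and a memory state.
Suppose that a consistent play has $B$ consecutive positions without a tick.
Two of them are reached with the same pair.
By repeating her moves between them, Eve obtains a consistent play with finitely many ticks.
She wins this play, a contradiction.
\end{proof}

\subparagraph{Loss of finite-state strategies.}
The next lemma gives Theorem~\ref{thm:reduction}(3) and the lower bound on memory.

\begin{lemma}\label{lem:loss}
Let $\alpha=\tr{\varphi\geq v}$, and let $\kappa$ and $d$ be as in Theorem~\ref{thm:horizon}.
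Suppose that Eve does not win $\aG$ with objective $\alpha^{\tfin}$.
Then there is an integer $C$ such that every strategy $\sigma$ with $m$ states satisfies $\val(\sigma)\leq v-\kappa\cdot\eta^-(Cm)^d$.
\end{lemma}
\begin{proof}
Fix a B\"uchi automaton for $\neg\alpha^{\tfin}$.
Its product with $\aG$ and $\sigma$ has $O(m)$ states.
The product is nonempty because $\sigma$ is not winning, so it has an accepting lasso of length at most $Cm$, with $C$ independent of $\sigma$.
The trace $w$ of this lasso is consistent with $\sigma$, violates $\alpha^{\tfin}$, and has at most $Cm$ distinct suffixes.
By Lemma~\ref{lem:ticks}(5), $w\not\models_{Cm}\alpha$.
Theorem~\ref{thm:horizon}(2) gives $\sem{\varphi}(w)\leq v-\kappa\cdot\eta^-(Cm)^d$.
\end{proof}

\ThmReduction*
\begin{proof}
Let $\sigma$ be a strategy of Eve in a tick game and $T$ a fixed tick set.
We write $\sigma_T$ for the strategy in $\aG$ that behaves as $\sigma$ does when Adam announces $T$.
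A strategy of Adam in a tick game also gives a strategy in $\aG$: he computes the ticks and keeps them to himself.

\medskip\noindent\textbf{(1)}
Suppose that Eve wins for $\alpha^{\tsup}$ with a finite-state strategy $\sigma$.
For $N\geq N_0$, the set $T$ of multiples of $N$ is admissible and $N$-sparse.
By Lemma~\ref{lem:ticks}(1), every trace of $\sigma_T$ satisfies $\alpha$ at horizon $N$.
A counter modulo $N$ generates $T$, so Theorem~\ref{thm:horizon}(1) shows that
\begin{equation}\label{eq:upper}
\sigma_T\text{ has $O(N)$ states and }\val(\sigma_T)\geq v-\eta^+(N).
\end{equation}
Letting $N\to\infty$ gives $\val(\aG,\varphi)\geq v$.

Otherwise Adam wins, and we take his strategy and $B$ from Lemma~\ref{lem:dense}.
Every consistent play violates $\alpha^{\tsup}$, so its trace $w$ satisfies $w\not\models_{2B}\alpha$ by Lemma~\ref{lem:ticks}(2).
By Theorem~\ref{thm:horizon}(2),
\begin{equation}\label{eq:margin}
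\text{Adam has a strategy in $\aG$ that ensures }\sem{\varphi}(w)\leq v-\kappa\cdot\eta^-(2B)^d.
\end{equation}
Hence $\val(\aG,\varphi)<v$.

\medskip\noindent\textbf{(2)}
By Corollary~\ref{cor:exact}, a strategy has value at least $v$ exactly when each of its traces satisfies $w\models_\forall\alpha$.
Suppose that Eve wins for $\alpha^{\tatt}$ with a finite-state strategy $\sigma$.
The set $T=\{N_0k^2:k\in\NN\}$ is admissible and diverging.
By Lemma~\ref{lem:ticks}(3), every trace of $\sigma_T$ satisfies $w\models_\forall\alpha$.
The strategy $\sigma_T$ needs only the memory of $\sigma$ and the number of letters produced so far.

Otherwise Adam wins, and we take his strategy from Lemma~\ref{lem:dense}.
Every consistent play has dense ticks and violates $\alpha^{\tatt}$.
By Lemma~\ref{lem:ticks}(4), its trace satisfies $w\not\models_\forall\alpha$.
Every strategy of Eve in $\aG$ has such a play, so none has value at least $v$.

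\medskip\noindent\textbf{(3)}
If Eve wins with objective $\alpha^{\tfin}$, she wins with a finite-state strategy.
Its traces satisfy $w\models_\infty\alpha$, hence $w\models_\forall\alpha$, so its value is at least $v$.
If she does not win, Lemma~\ref{lem:loss} shows that every finite-state strategy has value below $v$.

\medskip
Each $\tau_\eta(c)$ is computable, because $\eta$ is computable and tends to $0$.
So the three LTL formulas are computable, and the three games can be solved by~\cite{BL69}.
\end{proof}

\ThmValue*
\begin{proof}
Let $x=\val(\aG,\varphi)$ and $y=\val(\overline{\aG},\neg\varphi)$.
The number $x$ is a supremum of infima of members of the compact set $\Vals(\varphi)$.
It therefore belongs to that set and is rational.

Playing any two strategies against each other shows that $x+y\leq1$.
For every rational $v>x$, statement~\eqref{eq:margin} gives $y\geq1-v$.
Hence $x+y=1$.

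The exit condition of the loop thus holds exactly for $v=x$.
It is decidable by Theorem~\ref{thm:reduction}(1), and the enumeration reaches $x$.
The remaining lines are correct by Theorem~\ref{thm:reduction}(2) and~(3).
\end{proof}

\section{Comparing Discounted Properties}

\ThmCompare*
\begin{proof}
We reduce from the halting problem for deterministic two-counter machines started with zero counters, which is undecidable~\cite{Min67}.
An instruction increments a counter, decrements a counter, branches on whether a counter is zero, or halts.
We may assume that a zero counter is never decremented, and that the halting instruction repeats forever without changing the counters.

\subparagraph{Well-formed words.}
We use markers $z_0,z_1,z_2$ and one proposition for each instruction.
A plain LTL formula $\mathit{wf}$ expresses the following conditions.
\begin{itemize}
\item All three markers hold at position $0$, and $z_0$ holds infinitely often.
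Each occurrence of $z_0$ starts a new \emph{block}.
\item Each block contains exactly one $z_1$ and exactly one $z_2$.
Two occurrences of the same marker are at least $4$ positions apart.
\item Exactly one instruction holds at each position, and it is constant within a block.
The first block carries the initial instruction, and some block carries the halting instruction.
\item Each block is followed by a block that carries the successor instruction.
A test of counter $k\in\{1,2\}$ takes the zero branch exactly when $z_k$ holds at the first position of the block.
\end{itemize}
The offset of $z_k$ in its block stands for the value of counter $k$.

\subparagraph{Measuring distances.}
Consider an occurrence of $z_k$, for $k\in\{0,1,2\}$, in a well-formed word.
Let $D\geq4$ be the distance to the next $z_k$.
Let $u\in\{-1,0,1\}$ be the change that the current instruction makes to counter $k$, with $u=0$ for $k=0$.
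Call $E=D-u$ the \emph{corrected distance} of this occurrence.
Let $a_{k,u}$ be the propositional formula saying that $z_k$ holds and the change is $u$.
Define
\[
\varphi\coloneqq\mathit{wf}\wedge\Al\bigwedge_{k,u}\bigl(a_{k,u}\to\Nx^{3+u}\Ev_\eta z_k\bigr),
\qquad
\psi\coloneqq\Ev\bigvee_{k,u}\bigl(a_{k,u}\wedge\Nx^{2+u}\Ev_\eta z_k\bigr).
\]
For $1\leq h\leq4$, the formula $\Nx^h\Ev_\eta z_k$ has value $\eta(D-h)$ at an occurrence of $z_k$.
So on a well-formed word with least corrected distance $E_{\min}$,
\[
\sem{\varphi}(w)=\inf_E\eta(E-3),
\qquad
\sem{\psi}(w)=\eta(E_{\min}-2),
\]
where $E$ ranges over the corrected distances in $w$.
On all other words $\sem{\varphi}(w)=0$.
Since $\eta$ is strictly decreasing, $\sem{\varphi}(w)>\sem{\psi}(w)$ holds exactly when $w$ is well formed and all its corrected distances are equal.

\subparagraph{Correctness.}
Suppose that all corrected distances equal $n$.
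The case $k=0$ shows that every block has length $n$.
The offset of $z_k$ then changes by $D-n=u$ from each block to the next.
So the word describes the run of the machine, and this run halts.
Conversely, a halting run gives such a word for any $n$ that exceeds all its counter values by at least $5$.

Hence $\sem{\varphi}\leq\sem{\psi}$ holds everywhere if and only if the machine does not halt.
The inequality is equivalent to $\sem{\varphi\vee\psi}=\sem{\psi}$, which proves the second claim.
\end{proof}

\section{Resource Complexity of Exact Discounted Synthesis}

\LemAutomaton*
\begin{proof}
For a subformula $\chi=\chi_1\Ud{\lambda}\chi_2$, rules~\eqref{eq:geq} and~\eqref{eq:leq} can be written as
\begin{equation}\label{eq:rec}
\begin{aligned}
\tr{\chi\geq c}&\equiv\tr{\chi_2\geq c}\vee\bigl(\tr{\chi_1\geq c}\wedge\Nx\tr{\chi\geq c/\lambda}\bigr),\\
\tr{\chi\leq c}&\equiv\tr{\chi_2\leq c}\wedge\bigl(\tr{\chi_1\leq c}\vee\Nx\tr{\chi\leq c/\lambda}\bigr).
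\end{aligned}
\end{equation}
These equivalences use only the laws for $\wedge$, $\vee$, $\Nx$, and the constants, so they persist under all three translations.
We build $\theta$ with~\eqref{eq:rec}, sharing repeated subformulas.
Every rule then introduces a bounded number of subformulas.

\medskip\noindent\textbf{Step 1: assertions have short names.}
Let $c>0$ have denominator at most $2^L$, and let $\lambda$ have denominator at most $2^k$, with $L,k\geq1$.
Then $\lambda\leq1-2^{-k}$, so $\lambda^{L2^k}\leq e^{-L}<c$ and $\tau_\lambda(c)\leq L2^k$.
For $i\leq\tau_\lambda(c)$, the denominator of $c/\lambda^i$ is at most $2^{L+ki}\leq2^{L4^k}$.
Replacing $c$ by $1-c$ keeps the denominator.

Initially $L\leq s$, and along a branch of the syntax tree the numbers $k$ sum to at most $s$.
So $L\leq s4^s$ throughout, and every $\tau_\lambda(c)$ that occurs is at most $s8^s$.
An assertion that occurs is named by a node of the syntax tree and one exponent for each discounted operator on the path to that node.
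A name has $O(s^2)$ bits.
We treat different names as different copies.

By repeated squaring, the threshold is a quotient of two integers that are given by arithmetic circuits of polynomial size.
The sign of an integer given by a circuit over $+,-,\times$ can be computed in polynomial space~\cite{ABKM09}.
So thresholds can be compared in polynomial space.

\medskip\noindent\textbf{Step 2: translations are monotone in the threshold.}
Consider assertions whose translation uses only indices $\tau_\lambda(\cdot)\leq N_0$, and let $x\in\{\tsup,\tatt,\tfin\}$.
We claim that, for $c\leq c'$ and on words with admissible ticks,
\[
\tr{\chi\geq c'}^x\text{ implies }\tr{\chi\geq c}^x,
\qquad
\tr{\chi\leq c}^x\text{ implies }\tr{\chi\leq c'}^x .
\]
We use induction on $\chi$, for all $x$ at once.
If one of the two assertions is trivial, then the premise is $\false$ or the conclusion is $\true$.
The rules of the table, and rule~\eqref{eq:escape}, are monotone in their arguments.
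In~\eqref{eq:geq}, lowering the threshold adds disjuncts and weakens the existing ones.
In~\eqref{eq:leq}, raising the threshold removes conjuncts and weakens the remaining ones.

It remains to compare~\eqref{eq:zero} with~\eqref{eq:leq} for a threshold $c'>0$.
In each translation, the release in~\eqref{eq:zero} is enforced at all positions $i\leq N_0$.
For $x=\tsup$ this follows from $(\ast)$ and $N_0$-sparsity.
Since $\tau_\lambda(c')\leq N_0$, every conjunct of~\eqref{eq:leq} follows by the induction hypothesis.

\medskip\noindent\textbf{Step 3: a restricted tableau.}
The formula $\theta$ is in positive normal form, with $\Ev\gamma=\true\Un\gamma$ and $\Al\gamma=\false\Rl\gamma$.
We use the standard tableau automaton~\cite{VW94}.
A run is a sequence $H_0H_1\cdots$ of sets of subformulas with $\theta\in H_0$.
The literals and constants in $H_i$ must be true at position $i$.
Every other member of $H_i$ must be justified by members of $H_i$ and $H_{i+1}$ according to its one-step expansion.
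A run is accepting if, for each subformula $\beta\Un\gamma$, infinitely many $H_i$ omit it or contain $\gamma$.
Every word with an accepting run satisfies $\theta$.
On a model of $\theta$, the sets of true subformulas form an accepting run.

Group the subformulas of $\theta$ into \emph{families}.
Two subformulas are in the same family if they arise at the same place of the same rule, in the same translation, from assertions that differ only in their thresholds.
There are $O(s)$ families.
The members of a family apply the same monotone operators to translated assertions.
By Step~2, they are ordered by implication according to their thresholds, on words with admissible ticks.
So at each position of such a word, the true members of a family are specified by naming the strongest of them, or by stating that there is none.

Keep only the states $H$ that can be specified in this way.
They have $O(s^3)$ bits.
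Removing states creates no new accepting runs, and the run of true subformulas survives on every model with admissible ticks.
A pointer that cycles through the names of the until subformulas turns the acceptance condition into a single B\"uchi condition, at a cost of $O(s^2)$ bits.
All local conditions can be checked in polynomial space by enumerating names and comparing thresholds.
\end{proof}

\ThmComplexity*
\begin{proof}
For a formula without discounting and $v=1$, all three problems ask whether Eve can enforce an LTL formula.
This is PSPACE-hard for systems~\cite{SC85} and 2EXPTIME-hard for arenas~\cite{Ros92}.

For the upper bounds, note that $\alpha^{\tfin}$ does not mention ticks.
Erasing the ticks from its automaton in Lemma~\ref{lem:automaton} therefore gives an automaton for exactly its models.

\subparagraph{Arenas.}
The words whose tick set is not admissible are recognised by a B\"uchi automaton with $O(N_0)$ states.
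Its union with the automaton of Lemma~\ref{lem:automaton} recognises exactly Eve's winning condition in the tick game.
So each of the three winning conditions has a B\"uchi automaton with $n=2^{\mathrm{poly}(s)}$ states.
This automaton has an equivalent deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities~\cite{Pit07}.
A parity game with $M$ vertices and $k$ priorities can be solved in time $M^{O(k)}$.
The product with $\aG$ is therefore solved in doubly exponential time.

\subparagraph{Systems.}
Let $\aB$ be the product of the automaton for $\theta$ with an automaton for the traces of the system.
For $\theta=\alpha^{\tfin}$, Theorem~\ref{thm:reduction}(3) reduces the finite-state problem to the nonemptiness of $\aB$, which is in PSPACE.

For the other two problems, call a finite path of $\aB$ a \emph{slow block} if its first letter has a tick, no other letter has a tick, and it contains a nonempty cycle without a tick.
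Consider the condition
\begin{quote}
(P) Some accepting run of $\aB$ is an infinite concatenation of slow blocks.
\end{quote}
We claim that (P) characterises the supremum problem for $\theta=\alpha^{\tsup}$, and the attainment problem for $\theta=\alpha^{\tatt}$.

Choose $B\geq N_0$ larger than the number of states of $\aB$, and let $T$ be the set of multiples of $B$.
This set is admissible and $B$-dense.
If $\val(\aG,\varphi)\geq v$, then some trace satisfies $w\models_{2B}\alpha$ by Theorem~\ref{thm:horizon}(2), and $w\otimes T\models\alpha^{\tsup}$ by Lemma~\ref{lem:ticks}(2).
If some trace $w$ has value at least $v$, then $w\otimes T\models\alpha^{\tatt}$ by Corollary~\ref{cor:exact} and Lemma~\ref{lem:ticks}(4).
In either case $\aB$ accepts $w\otimes T$.
The $B-1$ transitions between two ticks visit $B$ states, so they contain a cycle.
Hence (P) holds.

Conversely, assume (P) and fix $N$.
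Repeat the cycle in the $k$-th block until that block has length at least $N+k$.
The run remains accepting, so it reads a model $w\otimes T$ of $\theta$ in which $w$ is a trace of the system.
The set $T$ is $N$-sparse and diverging.
For $\theta=\alpha^{\tsup}$, Lemma~\ref{lem:ticks}(1) and Theorem~\ref{thm:horizon}(1) give $\sem{\varphi}(w)\geq v-\eta^+(N)$, and $N$ was arbitrary.
For $\theta=\alpha^{\tatt}$, Lemma~\ref{lem:ticks}(3) and Corollary~\ref{cor:exact} give $\sem{\varphi}(w)\geq v$.
This proves the claim.

Finally, (P) holds if and only if some state $q$ is reachable from an initial state by slow blocks, and a nonempty sequence of slow blocks leads from $q$ back to $q$ through an accepting state.
Such paths can be guessed one transition at a time.
It suffices to store $q$, the current state, the first state of the cycle in the current block, and a few flags.
So (P) is decidable in nondeterministic polynomial space, and hence in PSPACE.
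\end{proof}

\ThmMemory*
\begin{proof}
Let $v=\val(\aG,\varphi)$, which is rational by Theorem~\ref{thm:value}.
We have $\eta^+(i)=\lambda_+^i$ and $\eta^-(i)=\lambda_-^i$ for some $\lambda_+,\lambda_-\in(0,1)$.

Apply~\eqref{eq:upper} with the least $N\geq N_0$ for which $\lambda_+^N\leq\varepsilon$.
This gives $m(\varepsilon)=O(\log(1/\varepsilon))$.

If no finite-state strategy is optimal, then Eve does not win with objective $\tr{\varphi\geq v}^{\tfin}$, by Theorem~\ref{thm:reduction}(3).
Apply Lemma~\ref{lem:loss} with some $d\geq1$.
It gives $\varepsilon\geq\kappa\lambda_-^{dC\,m(\varepsilon)}$, that is,
\[
m(\varepsilon)\geq\frac{\log(\kappa/\varepsilon)}{dC\log(1/\lambda_-)} .\qedhere
\]
\end{proof}

\end{document}
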